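# A short proof of the characterisation of quaternionic hyperbolic space by homogeneous structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castrillón López, Gadea and Swann proved that, in dimension $4n\ge 8$, quaternionic hyperbolic space is the only complete simply connected quaternionic Kähler manifold with a non-zero homogeneous structure of class $\mathcal{QK}_{1+2+3}$, and that every such structure has class $\mathcal{QK}_3$. We give a short proof of the whole theorem from the Ricci and Bianchi identities and one equation for a $3\times3$ matrix. It uses no representation theory, no holonomy theory of symmetric spaces and no structure theory of Lie groups.

## 1. Introduction

Let $(M,g,Q)$ be a connected quaternionic Kähler manifold of dimension $4n\ge8$. Thus $Q$ is a bundle of skew endomorphisms, parallel for the Levi-Civita connection $\nabla$, and locally spanned by $J_1,J_2,J_3$ satisfying the quaternion relations. Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

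A *homogeneous quaternionic Kähler structure* is a $(1,2)$-tensor $S$ such that $\widetilde\nabla=\nabla-S$ preserves $g$ and $Q$ and satisfies $\widetilde\nabla R=0$ and $\widetilde\nabla S=0$. Fino [7] divided these tensors into five basic classes, made explicit in [4]. The class $\mathcal{QK}_{1+2+3}$, also called *linear type*, consists of those of the form

$$
S_XY=g(X,Y)\xi-g(\xi,Y)X+\sum_{a=1}^3\bigl(g(\xi,J_aY)J_aX-g(X,J_aY)J_a\xi\bigr)+\theta(X)Y, \tag{1}
$$

where $\xi$ is a vector field and $\theta$ is a $Q$-valued one-form. The subclass $\mathcal{QK}_{1+2}$ is given by $\xi=0$, and $\mathcal{QK}_3$ by $\theta=0$.

**Theorem 1** (Castrillón López–Gadea–Swann [4, Theorem 1.1]). *A connected, simply connected, complete quaternionic Kähler manifold of dimension $4n\ge8$ admits a non-vanishing homogeneous quaternionic Kähler structure of class $\mathcal{QK}_{1+2+3}$ if and only if it is, up to scale, the quaternionic hyperbolic space $\mathbb HH(n)$. Every such structure has class $\mathcal{QK}_3$.*

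### Previous proofs

The real and complex analogues are due to Tricerri and Vanhecke [13] and to Gadea, Montesinos Amilibia and Muñoz Masqué [8]. Earlier versions of some results of [4] were announced in [3]. The proof in [4] has three parts.

1. For $\xi\neq0$, the curvature is determined either by decomposing $Sp(n)Sp(1)$-modules or by a long tensor calculation. A further calculation in three steps then gives $\theta=0$.
2. For $\xi=0$, the manifold is shown to be locally symmetric, and irreducibility of the holonomy gives $\dim M\le12$. The holonomy algebras of quaternionic symmetric spaces and a system of curvature relations reduce the problem to one configuration in dimension eight, which is excluded by computation.
3. Existence is obtained from a study of the transitive subgroups of $Sp(n,1)$, and again in coordinates on the ball.

Luján and Swann [12, §4.2] give a more compact tensorial version of the curvature calculation in part 1, valid in any signature when $g(\xi,\xi)\ne0$. Non-zero null $\xi$ is treated in [5]. Neither result covers $\xi=0$, and I know of no other proof of part 2.

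### What is new

The contribution of this paper is the proof. Its main part is the following local statement, in which $R_0$ is the curvature tensor of $\mathbb HH(n)$, written out in (3).

**Theorem 2.** *Let $M$ be a connected quaternionic Kähler manifold of dimension $4n\ge8$, of any scalar curvature. Let $S\neq0$ be a tensor of the form (1) with $\widetilde\nabla S=0$. Then:*

* **(a)** *$|\xi|$ is a non-zero constant;*
* **(b)** *$\theta=0$;*
* **(c)** *if also $\widetilde\nabla_\xi R=0$, then $R=|\xi|^2R_0$.*

Each of the three parts above is simplified.

* Part 2 is replaced by a pointwise argument, uniform in $n$ (§3). It rests on the fact that no non-zero element of $Q$ annihilates a non-zero tensor of odd order.
* In part 1 we reverse the order and prove $\theta=0$ first, from the algebraic symmetries of $R$ (§4). As in [4, 12], we then apply the second Bianchi identity to the difference between $R$ and the model tensor. At that stage the identity has only two terms, so the action of $S$ on $R$ is never expanded.
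* Part 3 is replaced by the second-order Taylor expansion of a Busemann function (§5).

The standing assumption of [4] that the scalar curvature is non-zero is not needed.

## 2. Notation and standard facts

Write $i,j,k$ for $J_1,J_2,J_3$. Each tangent space is then a left module over $\mathbb H=\mathbb R\oplus Q$. Put

$$
\omega(X,Y)=\sum_a g(X,J_aY)J_a,\qquad h(X,Y)=g(X,Y)+\omega(X,Y).
$$

The form $h$ is the quaternionic Hermitian product:

$$
h(pX,qY)=p\,h(X,Y)\,\bar q,\qquad h(Y,X)=\overline{h(X,Y)},\qquad \operatorname{Re}h=g .
$$

It does not depend on the choice of $J_1,J_2,J_3$, and it is parallel for every connection that preserves $g$ and $Q$. Formula (1) becomes

$$
S_XY=h(Y,X)\xi-h(Y,\xi)X+\theta(X)Y. \tag{2}
$$

The map $Y\mapsto h(Y,X)\xi-h(Y,\xi)X$ is skew and $\mathbb H$-linear, and $\theta(X)$ lies in $Q$. So for any tensor (2), the connection $\widetilde\nabla$ preserves $g$, $Q$ and $h$.

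The pair $(\xi,\theta)$ is determined by $S$. Indeed, if $S=0$, then $\theta(X)\in Q$ commutes with $Q$ and hence vanishes. Then $0=S_X\xi=-|\xi|^2X$ for all $X\perp\mathbb H\xi$, so $\xi=0$. Since $\widetilde\nabla_VS$ is the tensor (2) built from $(\widetilde\nabla_V\xi,\widetilde\nabla_V\theta)$, it follows that

$$
\widetilde\nabla S=0\iff \widetilde\nabla\xi=0\ \text{ and }\ \widetilde\nabla\theta=0 .
$$

In particular, $|\xi|$ is constant under the hypotheses of Theorem 2.

Besides the usual curvature identities and the hyperboloid model recalled in §5, we use two textbook facts.

**(F1)** *There is a real constant $c$ such that $R(U,V)+\frac c2\,\omega(U,V)$ is $\mathbb H$-linear for all $U,V$.*

This is the standard formula for the curvature of the bundle $Q$ in dimension at least eight; see [9] or [2, Chapter 14]. The constant is $-\mathrm{scal}/(4n(n+2))$, but we do not need its value.

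**(F2)** *The space $\mathbb HH(n)$, scaled to have sectional curvatures in $[-4,-1]$, has curvature tensor*

$$
R_0(X,Y)Z=h(Z,X)Y-h(Z,Y)X-2\omega(X,Y)Z. \tag{3}
$$

*A quaternionic Kähler manifold with $R=R_0$ is locally isomorphic to $\mathbb HH(n)$. It is globally isomorphic if it is connected, simply connected and complete.*

Formula (3) defines a parallel tensor on any quaternionic Kähler manifold. The last two assertions are therefore Cartan's theorem that a symmetric space is determined by its curvature tensor at a point [11, Chapter VI, §7].

## 3. Proof of Theorem 2(a)

Suppose that $\xi=0$, so that $S_X=\theta(X)$ and $\theta\ne0$. We derive a contradiction at a single point.

The torsion of $\widetilde\nabla$ is $S_YX-S_XY$, and $\widetilde\nabla S=0$. Hence the curvatures of $\nabla=\widetilde\nabla+S$ and $\widetilde\nabla$ are related by $R=\widetilde R+\kappa$, where

$$
\kappa(X,Y)=[\theta(X),\theta(Y)]-\theta\bigl(\theta(X)Y-\theta(Y)X\bigr)\in Q .
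$$

**Step 1.** *For every unit vector $X$,*

$$
\kappa(X,iX)+\kappa(jX,kX)=c\,i, \tag{4}
$$

*and likewise for cyclic permutations of $i,j,k$.*

If $B$ is $\mathbb H$-linear, then $g(BjX,kX)=-g(BX,iX)$. So (F1) gives

$$
g(R(U,V)X,iX)+g(R(U,V)jX,kX)=-c\,g(U,iV)=c\,g(iU,V).
$$

By the pair symmetry of $R$, this says that $R(X,iX)+R(jX,kX)=c\,i$. Consequently

$$
u:=\widetilde R(X,iX)+\widetilde R(jX,kX)=c\,i-\kappa(X,iX)-\kappa(jX,kX)
$$

lies in $Q$.

The curvature of $\widetilde\nabla$ annihilates the parallel tensor $S$, so $\theta(uY)=[u,\theta(Y)]$ for all $Y$. Exponentiating gives

$$
\theta(e^{tu}Y)=e^{tu}\,\theta(Y)\,e^{-tu}.
$$

If $u\neq0$, choose $t$ with $e^{tu}=-1$. Then $-\theta=\theta$, which is false. Thus $u=0$, and (4) follows.

**Step 2.** *Equation (4) as a matrix equation.*

Identify $Q$ with $\mathbb R^3$, so that $vw=-v\cdot w+v\times w$. Let $X$ be a unit vector with $\theta(X)=0$. Define a real $3\times 3$ matrix $A=(a_{rs})$ by

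$$
Av=\theta(vX),\qquad v\in Q.
$$

Let $A^\#$ be its cofactor matrix. It satisfies

$$
A^\#(v\times w)=Av\times Aw,\qquad 2\operatorname{tr}A^\#=(\operatorname{tr}A)^2-\operatorname{tr}(A^2).
$$

Since $\theta(qX)=A(\operatorname{Im}q)$ for all $q\in\mathbb H$, the definition of $\kappa$ gives

$$
\kappa(X,iX)=A^2i,\qquad \kappa(jX,kX)=2\,Aj\times Ak-A\,(Aj\times k+j\times Ak).
$$

Moreover,

$$
Aj\times k+j\times Ak=(a_{22}+a_{33})i-a_{12}j-a_{13}k=(\operatorname{tr}A)\,i-A^Ti .
$$

So (4) and its cyclic permutations say that

$$
A\bigl(A+A^T-(\operatorname{tr}A)I\bigr)+2A^\#=cI. \tag{5}
$$

**Step 3.** *Two choices of $X$.*

The trace of (5) is $\operatorname{tr}(AA^T)=3c$. Take a quaternionic line on which $\theta$ is not identically zero. Since $4>3$, it contains a unit vector $X$ with $\theta(X)=0$. For this $X$ we have $A\ne0$. Hence $c>0$.

Since $4n>6$, we can instead choose a unit vector $X$ with $\theta(X)=\theta(iX)=0$. Now $Ai=0$, so $A^\#j=A^\#k=0$. Applying (5) to $j$ and $k$ shows that both lie in the image of $A$. They span it, because $A$ has rank at most two. Thus $A=\operatorname{diag}(0,N)$ for a $2\times2$ matrix $N$, and (5) reads

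$$
2\det N=c,\qquad NP=cI_2,\qquad\text{where } P=N+N^T-(\operatorname{tr}N)I_2 .
$$

Taking determinants gives $\det P=2c>0$. But $P$ is a real symmetric $2\times2$ matrix of trace zero, so $\det P\le0$. This contradiction proves (a). ∎

## 4. Proof of Theorem 2(b) and (c)

Replacing $g$ by $|\xi|^2g$ and $\xi$ by $\xi/|\xi|^2$ leaves $\nabla$, $R$, $S$ and $\theta$ unchanged, and multiplies $R_0$ by $|\xi|^2$. So we may assume that $|\xi|=1$. Let $D=(\mathbb H\xi)^\perp$, which is non-zero because $n\geq2$.

The equation $\widetilde\nabla\xi=0$ reads

$$
\nabla_X\xi=\alpha(X)\xi-X,\qquad\text{where } \alpha(X)=h(\xi,X)+\theta(X)\in\mathbb H. \tag{6}
$$

Differentiating once more and skew-symmetrising gives

$$
R(X,Y)\xi=\alpha(X)Y-\alpha(Y)X+\beta(X,Y)\xi, \tag{7}
$$

where

$$
\beta(X,Y)=(\nabla_X\alpha)(Y)-(\nabla_Y\alpha)(X)-[\alpha(X),\alpha(Y)]\in\mathbb H .
$$

### Proof of (b)

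Let $Z\in D$. By (7) and pair symmetry,

$$
g(R(\xi,Z)X,Y)=g\bigl(\alpha(X)Y-\alpha(Y)X,\;Z\bigr). \tag{8}
$$

Since $\omega(\xi,Z)=0$, fact (F1) shows that $R(\xi,Z)$ is $\mathbb H$-linear. Therefore *both sides of (8) are unchanged when $(X,Y)$ is replaced by $(qX,qY)$*, for any unit quaternion $q$. We use this invariance twice.

First take $X=\xi$ and $Y\in D$. We obtain

$$
g(\alpha(q\xi)qY,Z)=g(\alpha(\xi)Y,Z)\qquad\text{for all }Y,Z\in D,
$$

so $\alpha(q\xi)=\alpha(\xi)\bar q$. As $h(\xi,q\xi)=\bar q$, this means that $\theta(q\xi)=\theta(\xi)\bar q$. The left side is imaginary for every $q$, which forces $\theta(\xi)=0$. Hence $\theta$ vanishes on $\mathbb H\xi$.

Next take $X,Y\in D$, and put $t_{XYZ}=g(\theta(X)Y,Z)$, which is skew in $Y,Z$. Since $\alpha=\theta$ on $D$, equation (8) becomes

$$
g(R(\xi,Z)X,Y)=t_{XYZ}+t_{YZX}.
$$

By the first Bianchi identity, the cyclic sum of the left side over $X,Y,Z$ is zero. So $t_{XYZ}+t_{YZX}+t_{ZXY}=0$, and therefore

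$$
g(R(\xi,Z)X,Y)=-g(\theta(Z)X,Y).
$$

The invariance now gives $\bar q\,\theta(Z)\,q=\theta(Z)$ for every unit $q$. An imaginary quaternion with this property is zero. Hence $\theta$ vanishes on $D$ as well. ∎

### Proof of (c)

Now $\alpha=h(\xi,\cdot)$, so (6) gives

$$
(\nabla_X\alpha)(Y)=h(\nabla_X\xi,Y)=\alpha(X)\alpha(Y)-h(X,Y).
$$

Thus $\beta=-2\omega$, and (7) says exactly that $R(X,Y)\xi=R_0(X,Y)\xi$. By pair symmetry, the tensor $W=R-R_0$ satisfies $W(\xi,\cdot)=0$.

Since $R_0$ is parallel, $W$ satisfies the second Bianchi identity. Also $S_\xi=0$ by (2), so $\nabla_\xi W=\nabla_\xi R=\widetilde\nabla_\xi R=0$. Using the derivative of the identity $W(\xi,\cdot)=0$, we get

$$
0=(\nabla_XW)(Y,\xi)+(\nabla_YW)(\xi,X)=W(\nabla_X\xi,Y)+W(X,\nabla_Y\xi).
$$

By (6), $\nabla_X\xi=-X$ for $X\in D$, and $\nabla_X\xi=-2X$ for $X\in Q\xi$. If each of $X,Y$ lies in one of these two spaces, the last display reads $mW(X,Y)=0$ with $m\in\{2,3,4\}$. Since $TM=\mathbb R\xi\oplus Q\xi\oplus D$ and $W(\xi,\cdot)=0$, we conclude that $W=0$. ∎

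## 5. Proof of Theorem 1

Suppose that $M$ is connected, simply connected and complete, and carries a non-zero homogeneous structure of class $\mathcal{QK}_{1+2+3}$. By Theorem 2, the structure has class $\mathcal{QK}_3$, and $R=R_0$ after rescaling. By (F2), $M$ is then $\mathbb HH(n)$.

For the converse, it suffices to find a unit vector field on $\mathbb HH(n)$ with

$$
\nabla_X\xi=h(\xi,X)\xi-X. \tag{9}
$$

Indeed, define $S\ne0$ by (2) with this $\xi$ and $\theta=0$. Then $\widetilde\nabla$ preserves $g$, $Q$ and $h$, and hence also $R=R_0$. Equation (9) says that $\widetilde\nabla\xi=0$, so $\widetilde\nabla S=0$. Thus $S$ is a homogeneous structure of class $\mathcal{QK}_3$, and it remains one when the metric is rescaled.

We take for $\xi$ the gradient of a Busemann function, suitably signed. The Hessian of this function is classical (see for example [10, §1]), and we include the computation.

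Give the left $\mathbb H$-module $\mathbb H^{n+1}$ the form

$$
\langle z,z'\rangle=-z_0\bar z'_0+\sum_{r=1}^n z_r\bar z'_r .
$$

The points of $\mathbb HH(n)$ are the lines $\mathbb Hz$ with $\langle z,z\rangle=-1$. A choice of $z$ identifies the tangent space with the positive definite submodule $z^\perp$, and identifies $h$ with $\langle\cdot,\cdot\rangle$. The geodesic with unit initial velocity $X\in z^\perp$ is $\gamma(t)=\mathbb H(z\cosh t+X\sinh t)$.

Fix a null vector $\ell\ne0$. It lies in no $z^\perp$, so

$$
b(\mathbb Hz)=-\log|\langle z,\ell\rangle|
$$

is a well-defined smooth function. Let $\xi=\operatorname{grad}b$.

Multiplying $\ell$ by a non-zero quaternion changes $b$ only by a constant. To compute at a given point $\mathbb Hz$, we may therefore assume that $\ell=z+v$, with $v\in z^\perp$ a unit vector. Put $w=h(X,v)$. Expanding the logarithm in a complex subfield of $\mathbb H$ containing $w$, we find

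$$
b(\gamma(t))=-\log|\cosh t-w\sinh t|=t\operatorname{Re}w+\tfrac12t^2\bigl(\operatorname{Re}(w^2)-1\bigr)+O(t^3).
$$

The linear term gives $\xi=v$ at this point, so $|\xi|=1$. Polarising the quadratic term gives

$$
g(\nabla_X\xi,Y)=\operatorname{Re}\bigl(h(\xi,X)h(\xi,Y)\bigr)-g(X,Y)=g\bigl(h(\xi,X)\xi-X,\;Y\bigr).
$$

This is (9), and Theorem 1 is proved. ∎

## 6. Remarks

**The local theorem.** Without completeness or simple connectivity, Theorem 2 and (F2) show that a non-zero homogeneous structure of linear type has class $\mathcal{QK}_3$, and that $M$ is locally homothetic to $\mathbb HH(n)$. This recovers [4, Theorem 4.1].

**All structures of linear type.** By Theorem 2, every non-zero homogeneous structure of linear type on $\mathbb HH(n)$ comes from a unit solution of (9). Along curves, (9) is an ordinary differential equation, so a solution is determined by its value $v$ at one point $\mathbb Hz$. Every unit vector $v$ occurs, by taking $\ell=z+v$. These structures therefore correspond bijectively to the null lines $\mathbb H\ell$, that is, to the points of the sphere at infinity.

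**Related work.** Up to normalisation, equation (9) and its consequence $W(\cdot,\cdot)\xi=0$ also occur in Alexandrov's study of hyper-Hermitian quaternionic Kähler manifolds with closed Lee form [1, §5].
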